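\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Almost sure limit theorems for bridges of stationary Markov chains}

\bigskip

Abstract
\end{center}

Let $S_n$ be an additive functional of a stationary ergodic Markov chain $(\xi_n)$ with general state space, and let $T_n=S_n-E(S_n|\xi_0,\xi_n)$. Peligrad proved the CLT for $T_n$ when the chain is totally ergodic and $\mathrm{var}(S_n)/n$ is bounded. We show that, as soon as $E(T_n^2)/n$ is bounded, $T_n$ differs from a martingale with stationary increments by $o(\sqrt n)$ almost surely. This error is optimal. We deduce the functional CLT from almost every starting point, the functional CLT for the bridge from $\xi_0$ to $\xi_n$ along almost every trajectory, and Strassen's invariance principle. The corresponding local limit theorems hold whenever the limit is nondegenerate. The condition is also necessary: if it fails, no centering by a function of $(\xi_0,\xi_n)$ makes $S_n$ tight on the scale $\sqrt n$. No irreducibility, mixing or integrability of the summands is assumed.

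\section{Introduction}

For some classes of stationary Markov chains, the size of the partial sums $S_n$ of an additive functional decides whether the central limit theorem holds. For reversible ergodic chains, Kipnis and Varadhan (1986) showed that at most linear growth of the variance is enough. For aperiodic Harris chains the CLT is equivalent to the tightness of $S_n/\sqrt n$; see Chen (1999) for square integrable summands and Brown, Rosenthal and Zhou (2026) for integrable ones. For general chains such statements are false (Bradley, 1989; Cuny and Lin, 2016).

Peligrad (2020a) discovered that normality is restored by conditioning on both ends of the path. She proved that if the chain is totally ergodic, the summands are centered and
\begin{equation}
\sup_{n\geq1}E(S_n^2)/n<\infty, \label{old}
\end{equation}
then $T_n=S_n-E(S_n|\xi_0,\xi_n)$, divided by $\sqrt n$, is asymptotically normal under the stationary law. The method was developed in Peligrad (2020b). The closest work to ours is Peligrad (2022), where it gives the quenched CLT for $S_n$, that is, the CLT from almost every starting point. There the centering is assumed to be negligible in $\mathbb L^2$, and $E(S_n^2|\xi_0)/n$ is assumed to converge almost surely.

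Additional hypotheses of this kind are the rule for almost sure results. An annealed CLT need not be quenched (Voln\'y and Woodroofe, 2010). Quenched and strong invariance principles are usually obtained under projective conditions (Merlev\`ede, Peligrad and Peligrad, 2012; Cuny and Merlev\`ede, 2014; Cuny, 2015). Local limit theorems are usually obtained under a spectral gap, ellipticity or a strong form of mixing (Nagaev, 1957; Merlev\`ede, Peligrad and Peligrad, 2021; Dolgopyat and Sarig, 2023).

We show that $T_n$ needs none of these. For every ergodic chain, a single constant $\sigma^2\in[0,\infty]$ plays the part that the variance plays for i.i.d.\ variables. If it is finite, which is the case under (\ref{old}), then $T_n$ satisfies the invariance principles of Donsker and Strassen and, when $\sigma>0$, the local limit theorem. The distributional results hold almost surely given $\xi_0$, and also almost surely given $(\xi_0,\xi_n)$. If $\sigma^2$ is infinite, the CLT on the scale $\sqrt n$ and the law of the iterated logarithm fail for every centering by the two ends.

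Conditioning on past and future, and the orthogonality that it produces, are due to Peligrad (2020a). In place of her blocks of fixed length we use all scales at once, and reveal the path by successive midpoints, as in L\'evy's construction of Brownian motion. A random shift of the dyadic grid, a device from harmonic analysis (Nazarov, Treil and Volberg, 2003), turns this expansion into one stationary martingale. The main step is a weak type maximal inequality for the boundary terms. Its proof combines a Calder\'on--Zygmund stopping argument with two martingales running in opposite directions, in the spirit of Lyons and Zheng (1988). A weak type bound is needed here because the variance of the bridge, divided by $n$, can be almost surely unbounded.

The results and the examples showing their sharpness are stated in Section 2 and proved in Section 3.

\section{Results}

Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary Markov chain with values in a measurable space $(S,\mathcal A)$, with kernel $P$ and marginal law $\pi$. We realize it on the canonical space, with law $\PP$ and shift $\theta$, and we assume that $\theta$ is ergodic. Its powers need not be. Put $\F_n=\sigma(\xi_k,k\leq n)$ and $\F^n=\sigma(\xi_k,k\geq n)$. The symbols $\PP_x$ and $E_x$ refer to the chain started at $x$. For an arbitrary measurable $f:S\times S\to\mathbb R$ set
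\[
X_i=f(\xi_{i-1},\xi_i),\qquad S_n=X_1+\dots+X_n .
\]

Let $\nu_n$ be the regular conditional law of $S_n$ given $(\xi_0,\xi_n)$. Let $V_n$ be its variance, with $V_n=\infty$ when $\nu_n$ has no second moment. Define
\begin{equation}
\sigma^2=\sup_{n\geq1}\frac{E(V_n)}{n}\in[0,\infty]. \label{sigma}
\end{equation}
If $\sigma^2<\infty$, then $\nu_n$ has a mean almost surely, even if $S_n$ is not integrable. We denote this mean by $h_n=E(S_n|\xi_0,\xi_n)$ and put
\[
T_0=0,\qquad T_n=S_n-h_n,\qquad W_n(t)=T_{[nt]}/\sqrt n\quad(0\leq t\leq1).
\]
Then $E(T_n^2)=E(V_n)$. Since $E(V_n)\leq E(S_n^2)$, condition (\ref{old}) implies $\sigma^2<\infty$. Unlike (\ref{old}), the value of $\sigma^2$ is unaffected when an arbitrary measurable coboundary $u(\xi_i)-u(\xi_{i-1})$ is added to $X_i$.

We write $\|\cdot\|$ for the $\mathbb L^2$ norm, $\Rightarrow$ for convergence in distribution and $W$ for a standard Brownian motion. We put $\gamma_n=(2n\log\log n)^{1/2}$ for $n\geq3$.

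\subsection{Invariance principles}

Our main result is the following.

\begin{theorem}
\label{main}Assume that $\sigma^2<\infty$. Then $\|T_n\|^2/n\to\sigma^2$, and the following statements hold.

(a) Almost surely, the conditional law of $W_n$ given $(\xi_0,\xi_n)$ converges weakly in $D[0,1]$ to the law of $\sigma W$. Moreover, for $0<p<2$,
\[
E\bigl(|T_n/\sqrt n|^p\,\big|\,\xi_0,\xi_n\bigr)\to E|\sigma W(1)|^p\quad\text{a.s.}
\]

(b) For $\pi$-almost every $x$ we have $W_n\Rightarrow\sigma W$ under $\PP_x$ and $E_x(T_n^2)/n\to\sigma^2$. In particular $W_n\Rightarrow\sigma W$ under $\PP$.

(c) On an extension of the probability space there is a Brownian motion $W$ such that $T_n-\sigma W(n)=o(\gamma_n)$ a.s. In particular $\limsup_nT_n/\gamma_n=\sigma$ a.s.
\end{theorem}

The CLT in Theorem 1 of Peligrad (2020a) is the last assertion of (b) at $t=1$, for totally ergodic chains satisfying (\ref{old}). The next theorem shows that our hypothesis cannot be weakened.

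\begin{theorem}
\label{converse}Assume that $\sigma^2=\infty$. Then, for every $b>0$,
\begin{equation}
\sqrt n\,\sup_{y}\PP(y\leq S_n<y+b\,|\,\xi_0,\xi_n)\to0\quad\text{a.s.} \label{spread}
\end{equation}
For any measurable functions $c_n$ on $S\times S$,
\[
\frac{|S_n-c_n(\xi_0,\xi_n)|}{\sqrt n}\to\infty\ \text{ in probability,}\qquad
\limsup_{n}\frac{|S_n-c_n(\xi_0,\xi_n)|}{\gamma_n}=\infty\ \text{ a.s.}
\]
\end{theorem}

Thus $\sigma^2<\infty$ if and only if $(S_n-c_n(\xi_0,\xi_n))/\sqrt n$ is tight along some subsequence for some choice of $c_n$. For instance, all the conclusions of Theorem \ref{main} hold whenever $S_n/\sqrt n$ has a tight subsequence.

\subsection{Martingale approximation}

Theorem \ref{main} rests on the following approximation, whose proof does not use ergodicity.

\begin{theorem}
\label{mart}Assume that $\sigma^2<\infty$.

(a) On an extension of the probability space there are martingale differences $(d_k)$, jointly stationary with the chain, such that $\|d_1\|=\sigma$ and $M_n=d_1+\dots+d_n$ satisfies
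\[
\frac{T_n-M_n}{\sqrt n}\to0\quad\text{a.s. and in }\mathbb L^2 .
\]
Moreover, with a universal constant $C$,
\[
\PP\Bigl(\sup_{n\geq1}\frac{|T_n-M_n|}{\sqrt n}>\lambda\Bigr)\leq\frac{C\sigma^2}{\lambda^2},\qquad\lambda>0 .
\]

(b) There is a unique $e\in\mathbb L^2(\F_1)$ with $E(e|\F_0)=0$ such that $N_n=\sum_{k=0}^{n-1}e\circ\theta^k$ satisfies $\|T_n-N_n\|=o(\sqrt n)$. We have $\|e\|=\sigma$ and $T_n-N_n=o(\gamma_n)$ a.s.
\end{theorem}

The filtration in (a) is larger than $(\F_k)$. Proposition \ref{rates} below shows that this cannot be avoided.

\subsection{Local limit theorem and uncentered sums}

Let $\varphi_n$ be the characteristic function of $\nu_n$, and put
\[
\Lambda=\{t\in\mathbb R:\ |\varphi_n(t)|=1\text{ a.s. for every }n\}.
\]
Equivalently, $t\in\Lambda$ if $t(Z-Z')\in2\pi\mathbb Z$ a.s.\ whenever $Z,Z'$ are conditionally independent with law $\nu_n$. Hence $\Lambda$ is a closed subgroup of $\mathbb R$, and $\Lambda=\mathbb R$ exactly when $\sigma=0$. For $\sigma>0$ there are two cases. If $\Lambda=\{0\}$, we call every $b>0$ \emph{admissible}. If $\Lambda=(2\pi/\ell)\mathbb Z$ with $\ell>0$, then $\nu_n$ is a.s.\ carried by a translate of $\ell\mathbb Z$, and the admissible numbers are $\ell,2\ell,\dots$

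\begin{theorem}
\label{local}Assume that $0<\sigma^2<\infty$. Let $g$ be the density of $N(0,\sigma^2)$ and let $b$ be admissible. Then
\begin{equation}
\rho_n:=\sup_{y\in\mathbb R}\Bigl|\sqrt n\,\PP(y\leq T_n<y+b\,|\,\xi_0,\xi_n)-b\,g(y/\sqrt n)\Bigr|\to0\quad\text{a.s.} \label{llt}
\end{equation}
Also $E_x(\rho_n)\to0$ for $\pi$-almost every $x$. Consequently, for $\pi$-almost every $x$, the convergence (\ref{llt}) holds with $\PP_x$ in place of $\PP(\,\cdot\,|\xi_0,\xi_n)$.
\end{theorem}

These results reduce the limit theory of $S_n$ to that of the centering $h_n$.

\begin{corollary}
\label{uncentered}Assume that $\sigma^2<\infty$. For $\pi$-almost every $x$, the following statements hold under $\PP_x$, for any constants $a_n$.

(a) $(S_n-a_n)/\sqrt n$ has a limit law $\mu$ if and only if $(h_n-a_n)/\sqrt n$ has a limit law $\mu'$, and then $\mu=N(0,\sigma^2)*\mu'$. This is also true under $\PP$.

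(b) If $\sigma>0$ and $(S_n-a_n)/\sqrt n\Rightarrow\mu$, then $\mu$ has a continuous density $g_\mu$ and, for admissible $b$,
\[
\sup_y\bigl|\sqrt n\,\PP_x(y\leq S_n-a_n<y+b)-b\,g_\mu(y/\sqrt n)\bigr|\to0 .
\]

(c) If $\limsup_nE_x(S_n^2)/n\leq\sigma^2$, then $S_n/\sqrt n\Rightarrow N(0,\sigma^2)$.
\end{corollary}

Part (c) contains the sufficient condition for the quenched CLT in Theorem 1 of Peligrad (2022). By part (b) and Theorem \ref{converse}, a quenched CLT for $S_n/\sqrt n$ always implies the quenched local limit theorem, except possibly when every $S_n$ is a function of $(\xi_0,\xi_n)$.

\subsection{Optimality}

In the next two propositions the chain is mixing in the ergodic theoretical sense, $X_i$ is a function of $\xi_i$, and the $X_i$ are i.i.d.\ with mean $0$ and variance $1$. In particular the hypotheses of Peligrad's theorem hold. The first proposition shows that both almost sure error terms in Theorem \ref{mart} are optimal.

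\begin{proposition}
\label{rates}For every positive sequence $\delta_n\to0$ there is such a chain with the following properties.

(a) For every sequence $(d_k)$ that is defined on an extension and is jointly stationary with the chain, $(T_n-d_1-\dots-d_n)/(\delta_n\sqrt n)$ is not tight.

(b) $\limsup_n|T_n-N_n|/(\delta_n\gamma_n)=\infty$ a.s.
\end{proposition}

The second shows that $p=2$ is not allowed in Theorem \ref{main}(a).

\begin{proposition}
\label{variance}There is such a chain for which $\limsup_nV_n/n=\infty$ a.s.
\end{proposition}

\begin{remark}
The local limit theorem can fail under the stationary law. Let $(\zeta_k)$ be a stationary renewal chain on $\{0,1,\dots\}$ that moves from $i\geq1$ to $i-1$ and satisfies $\PP(\zeta_0>n)\geq cn^{-1/4}$. Let $(\epsilon_k)$ be i.i.d.\ symmetric signs, independent of $(\zeta_k)$. Take $\xi_k=(\zeta_k,\epsilon_k)$ and $X_k=\epsilon_k\mathbf 1_{\{\zeta_k=0\}}$. Then $T_n=S_{n-1}$ and $\sigma^2=\PP(\zeta_0=0)>0$, but $\PP(T_n=0)\geq cn^{-1/4}$.
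\end{remark}

\section{Proofs}

All time intervals $I=[l(I),r(I)]$ have integer endpoints and length $|I|=r(I)-l(I)\geq1$. Inclusions are not strict. Put
\[
\G_I=\F_{l(I)}\vee\F^{r(I)},\qquad \G_n=\G_{[0,n]} .
\]
The fields $\G_n$ decrease with $n$ and contain $\F_0$.

We use the Markov property in the following form. Take intervals with disjoint interiors and condition on all $\xi_k$ with $k$ interior to none of them. Then the pieces of the path over these intervals are independent, and each has its conditional law given its two end states. In particular, for functions of $\xi_0,\dots,\xi_n$, conditioning on $\G_n$ is the same as conditioning on $(\xi_0,\xi_n)$.

Let $\|Z\|_w=\sup_{\lambda>0}\lambda\PP(|Z|>\lambda)^{1/2}$. This quasi-norm controls the $\mathbb L^p$ norms for $p<2$. The letter $C$ denotes universal constants. We need three known facts.

\medskip
\textbf{Fact 1.} If the $Z_k$ are identically distributed and square integrable, then $\sum_{k\geq1}\PP(|Z_k|>\lambda\sqrt k)\leq\|Z_1\|^2/\lambda^2$. Hence $\max_{1\leq k\leq n}|Z_k|/\sqrt n\to0$ a.s., and $\|\sup_k|Z_k|/\sqrt k\|_w\leq\|Z_1\|$.

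\medskip
\textbf{Fact 2.} Let $(\mathcal C_n)$ be nonincreasing sigma fields. If $Z_n\to0$ a.s.\ and $Z=\sup_n|Z_n|$ is integrable, then $E(Z_n|\mathcal C_n)\to0$ a.s.\ (Blackwell and Dubins, 1962). Moreover $Z^*=\sup_nE(Z|\mathcal C_n)$ satisfies $\|Z^*\|_w\leq2\|Z\|_w$. Indeed, by Doob's inequality,
\[
\lambda\PP(Z^*>\lambda)\leq E(Z;Z^*>\lambda)\leq2\|Z\|_w\PP(Z^*>\lambda)^{1/2}.
\]

\textbf{Fact 3} (Cuny, 2015, Theorem 2.3 and Corollary 2.6). Stationary square integrable martingale differences $(e_k)$ satisfy $E\sup_{n\geq3}|e_1+\dots+e_n|/\gamma_n\leq C\|e_1\|$. If they are ergodic, then on an extension $e_1+\dots+e_n=\|e_1\|W(n)+o(\gamma_n)$ a.s.

\head{The midpoint decomposition}

Until the end of the proof of Theorem \ref{main} we assume $\sigma^2<\infty$. Put $T_I=T_{|I|}\circ\theta^{l(I)}$. Then $E(T_I|\G_I)=0$. If $I\subset I'$, then $T_{I'}-T_I$ involves no state at a time interior to $I$. So it is $\G_I$-measurable, and
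\begin{equation}
T_I=T_{I'}-E(T_{I'}|\G_I),\qquad I\subset I'. \label{proj}
\end{equation}
The variable $T_{n+m}$ is the sum of $T_{[0,n]}$, $T_{[n,n+m]}$ and a function of $(\xi_0,\xi_n,\xi_{n+m})$. The last two terms are $\G_{[0,n]}$-measurable and the last one is $\G_{[n,n+m]}$-measurable. The three terms are therefore orthogonal given $\F_0$. Thus $s_n(x)=E_x(T_n^2)$ satisfies
\begin{equation}
s_{n+m}\geq s_n+P^ns_m\qquad\pi\text{-a.e.} \label{super}
\end{equation}
In particular $\|T_n\|^2$ is superadditive, and $\|T_n\|^2/n\to\sigma^2$ by Fekete's lemma.

If $I$ has even length and halves $I',I''$, set
\[
H_I=T_I-T_{I'}-T_{I''} .
\]
This is a function of the states at the two ends and at the midpoint of $I$. If $|I|=1$, then $T_I=0$ and we set $H_I=0$.

Let $U$ be a Haar distributed $2$-adic integer, independent of the chain. Thus the residues of $U$ modulo $2^j$ are consistent and uniformly distributed. The random grid is
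\[
\D=\{[a,a+2^j]:\ j\geq0,\ a\equiv U\ (\mathrm{mod}\ 2^j)\}.
\]
The letters $D,Q$ always denote members of $\D$. Almost surely $U\notin\mathbb Z$, so each integer is the left endpoint of finitely many of them. The map $\tau(\omega,u)=(\theta\omega,u-1)$ preserves the product measure, still denoted by $\PP$, and shifts the chain and the grid together. Conditional expectations given $\G_I$ are taken with $U$ held fixed. We have
\begin{equation}
E(H_D|\G_D)=0,\qquad H_Q\text{ is }\G_D\text{-measurable unless }Q\subset D. \label{md}
\end{equation}
Consequently, \emph{in any list of distinct intervals of $\D$ in which each interval precedes its subintervals, the variables $H_D$ are martingale differences}. If all the intervals lie in $I$, this remains true given $\G_I$. In particular the $H_D$ are orthogonal.

Put $I_j=[0,2^j]$ and $\sigma_j^2=2^{-j}\|H_{I_j}\|^2$. Since $T_D=\sum_{Q\subset D}H_Q$, we get $2^{-J}\|T_{2^J}\|^2=\sum_{j\leq J}\sigma_j^2$. Hence
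\begin{equation}
\sum\nolimits_{j\geq1}\sigma_j^2=\sigma^2,\qquad \bar\sigma_i^2:=\sum\nolimits_{j>i}\sigma_j^2\to0 . \label{levels}
\end{equation}

A \emph{branch} is a family, possibly empty, of the form $\{Q:Q_1\subset Q\subset Q_2\}$. Let
\[
y_D=\max_{Q_1\subset D}\Bigl|\sum\nolimits_{Q_1\subset Q\subset D}H_Q\Bigr| .
\]
The sum of the $H_Q$ over any branch of subintervals of $D$ is at most $2y_D$ in absolute value.

\begin{lemma}
\label{twoway}$E(y_D^2|\G_D)\leq25\,E\bigl(\sum_{Q\subset D}H_Q^2\,\big|\,\G_D\bigr)$.
\end{lemma}

\textbf{Proof.} List the subintervals of $D$ in two ways: by increasing left endpoint, and by decreasing right endpoint. In both lists break ties by decreasing length. Given $\G_D$, the partial sums of the $H_Q$ along each list form a martingale.

Fix $Q_1\subset D$. The intervals that contain $Q_1$, lie inside it or lie to its left form an initial segment of the first list. Those that contain $Q_1$ or lie to its right form an initial segment of the second. The two corresponding partial sums add up to
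\[
\sum\nolimits_{Q\subset D}H_Q+\sum\nolimits_{Q_1\subset Q\subset D}H_Q .
\]
So $y_D$ is at most $|\sum_{Q\subset D}H_Q|$ plus the maximal functions of the two martingales. Doob's inequality gives the constant $(1+2+2)^2$. $\square$

\medskip
For $J\geq0$ let $z_J$ be the integer in $[0,2^J)$ congruent to $U$ modulo $2^J$. Put
\[
D_J^-=[z_J-2^J,z_J],\qquad D_J^+=[z_J,z_J+2^J],\qquad Y_J=\max(y_{D_J^-},y_{D_J^+}).
\]
The interval $\widehat I_J=D_J^-\cup D_J^+$ contains $[0,2^J]$. The next lemma is the main estimate.

\begin{lemma}
\label{key}For $\lambda>0$ we have $\PP(\sup_J2^{-J/2}Y_J>5\lambda)\leq250\,\sigma^2/\lambda^2$. Moreover $2^{-J/2}Y_J\to0$ a.s.
\end{lemma}

\textbf{Proof.} Fix $L$. Call $D$ \emph{large} if $|D|\leq2^L$ and $H_D^2>\lambda^2|D|$. Call it \emph{stopped} if it is maximal among the large intervals. Stopped intervals have disjoint interiors. For a stopped $D$ put $w_D=y_D^2/\lambda^2$. Since $y_D\geq|H_D|$, we have $w_D>|D|$. Let $B$ be the event that $|l(D)|\leq2w_D$ for some stopped $D$.

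Let $D',D''$ be the halves of $D$. Then $y_D^2\leq2(H_D^2+y_{D'}^2+y_{D''}^2)$. For fixed $U$, the event that $D$ is stopped depends only on the $H_Q$ with $Q\supset D$. By (\ref{md}) it belongs to both $\G_{D'}$ and $\G_{D''}$. Lemma \ref{twoway}, applied to $D'$ and $D''$, gives
\[
E(y_D^2;\,D\text{ stopped})\leq50\,E\Bigl(\sum\nolimits_{Q\subset D}H_Q^2;\,D\text{ stopped}\Bigr).
\]
For $w\geq1$ there are at most $5w$ integers $a$ with $|a|\leq2w$. We take a union bound over the intervals $[a,a+2^j]$ and translate each of them to $I_j$ by the invariance under $\tau$. This yields
\begin{align*}
\PP(B)&\leq\sum_{j}\sum_{a\in\mathbb Z}\PP(I_j\text{ stopped},\ |a|\leq2w_{I_j})\leq\frac5{\lambda^2}\sum_jE(y_{I_j}^2;\,I_j\text{ stopped})\\
&\leq\frac{250}{\lambda^2}\sum_jE\Bigl(\sum\nolimits_{Q\subset I_j}H_Q^2;\,I_j\text{ stopped}\Bigr).
\end{align*}
Here ``stopped'' includes membership in $\D$. Now translate each $Q$ to the origin. Since an interval lies in at most one stopped interval, the last sum over $j$ equals
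\[
\sum_iE(H_{I_i}^2;\ I_i\in\D,\ I_i\text{ lies in a stopped interval})\leq\sum_i2^{-i}\|H_{I_i}\|^2=\sigma^2 .
\]
So $\PP(B)\leq250\sigma^2/\lambda^2$.

Suppose that $B$ does not occur, and let $D=D_J^\pm$ with $J\leq L$. A stopped $Q\supset D$ would satisfy $|l(Q)|\leq2^J+|Q|<2w_Q$, so there is none. A stopped $Q\subset D$ satisfies $2w_Q<|l(Q)|\leq2^{J+1}$, that is, $y_Q<\lambda2^{J/2}$. Follow a branch downwards from $D$. The first large interval that it meets, if any, is stopped. Therefore
\[
y_D\leq\lambda\sum\nolimits_{j\leq J}2^{j/2}+\lambda2^{J/2}\leq5\lambda2^{J/2}.
\]
Letting $L\to\infty$ proves the inequality.

The same proof, including Lemma \ref{twoway}, applies to the variables $H_D\mathbf 1_{\{|D|>2^i\}}$, with $\bar\sigma_i^2$ in place of $\sigma^2$. The omitted terms change $Y_J$ by at most $\sum_{j\leq i}\max_{|a|\leq2^{J+1}}|H_{I_j}|\circ\theta^a$. This is $o(2^{J/2})$ a.s.\ by Fact 1. Hence $\PP(\limsup_J2^{-J/2}Y_J>5\lambda)\leq250\bar\sigma_i^2/\lambda^2$ for all $i$ and $\lambda$. The second assertion follows from (\ref{levels}). $\square$

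\head{Proof of Theorem \ref{mart}}

(a) Define
\[
d_k=\sum_{l(D)=k-1}H_D,\qquad d_k^{(i)}=\sum_{l(D)=k-1,\ |D|>2^i}H_D,\qquad L_n=\sum_{D\subset[0,n]}H_D .
\]
Then $d_{k+1}=d_k\circ\tau$, and similarly for $d_k^{(i)}$. By (\ref{md}), both sequences are martingale differences for the filtration $\sigma(U)\vee\F_k\vee\sigma(H_D:l(D)<k)$. By orthogonality and (\ref{levels}), $\|d_k\|=\sigma$ and $\|d_k^{(i)}\|=\bar\sigma_i$. Listing the terms of $d_k$ by decreasing length and using Doob's inequality, we see that $d_k^*=\sup_i|d_k^{(i)}|$ satisfies $\|d_k^*\|\leq2\sigma$.

We compare both $T_n$ and $M_n$ with $L_n$. First,
\[
\|L_n\|^2=\sum\nolimits_j(n-2^j+1)^+\sigma_j^2=n\sigma^2-o(n).
\]
For fixed $U$ and $D\subset[0,n]$, relations (\ref{proj}) and (\ref{md}) give $E(T_nH_D)=E(T_DH_D)=E(H_D^2)$. So $T_n-L_n$ is orthogonal to $L_n$, and so is $M_n-L_n$. It follows that
\begin{equation}
\|T_n-L_n\|^2\leq n\sigma^2-\|L_n\|^2=\|M_n-L_n\|^2=o(n). \label{L2}
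\end{equation}

Let $J=J(n)$ be the least integer with $n\leq2^J$. By (\ref{proj}), $T_n$ is obtained by applying the map $Z\mapsto Z-E(Z|\G_n)$ to
\[
T_{\widehat I_J}=H_{\widehat I_J}+\sum\nolimits_{Q\subset D_J^-}H_Q+\sum\nolimits_{Q\subset D_J^+}H_Q .
\]
This map fixes $H_Q$ when $Q\subset[0,n]$, and all such $Q$ occur in the two sums. It annihilates $H_Q$ when $Q$ and $[0,n]$ have disjoint interiors. The remaining $Q$ form two branches: those with $0$ in their interior, and those with $n$ but not $0$ in their interior. Put $\Gamma_J=2^{-J/2}(4Y_J+|H_{\widehat I_J}|)$. Since $2^J\leq2n$, we obtain
\[
|T_n-L_n|\leq\sqrt{2n}\,\bigl(\Gamma_{J(n)}+E(\Gamma_{J(n)}|\G_n)\bigr).
\]
Now $\sum_J2^{-J}\|H_{\widehat I_J}\|^2=2\sigma^2$. Together with Lemma \ref{key}, this shows that $\Gamma_J\to0$ a.s.\ and $\|\sup_J\Gamma_J\|_w\leq C\sigma$. Fact 2 gives
\begin{equation}
\frac{T_n-L_n}{\sqrt n}\to0\ \text{ a.s.},\qquad\Bigl\|\sup_n\frac{|T_n-L_n|}{\sqrt n}\Bigr\|_w\leq C\sigma . \label{TL}
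\end{equation}

Next, $M_n-L_n$ is the sum of the $H_D$ with $0\leq l(D)<n<r(D)$. Those with $|D|\leq2^J$ form a branch in $D_J^-$ or $D_J^+$. Longer ones occur only if $z_J<n$, and then their sum is $d^{(J)}_{z_J+1}$. Thus
\[
|M_n-L_n|\leq2Y_{J(n)}+\max_{1\leq k\leq n}d_k^* .
\]
By Lemma \ref{key} and Fact 1, (\ref{TL}) also holds with $M_n$ in place of $T_n$. This proves (a).

\medskip
(b) For a sequence $Z=(Z_n)$ of random variables consider the seminorm
\[
|||Z|||=E\bigl(\limsup_n|Z_n|/\gamma_n\bigr)+\limsup_n\|Z_n\|/\sqrt n .
\]
If $Z$ is a martingale with stationary increments and $Z_0=0$, then $\|Z_1\|\leq|||Z|||\leq C\|Z_1\|$ by Fact 3. By Fact 1, the seminorm vanishes on any sequence dominated by $F+F\circ\theta^n$ with $F\in\mathbb L^2$.

Let $m=2^i$, and let $B_n$ be the sum of $T_m\circ\theta^k$ over $0\leq k<n$ with $k\equiv U\pmod m$. It differs from $\sum_{k=1}^n(d_k-d_k^{(i)})$ only by terms $H_D$ with $|D|\leq m$ and $l(D)\in[0,m)\cup[n,n+m)$. By (a), therefore, $|||T-B|||\leq C\bar\sigma_i$. Average over the $m$ values of $U$ modulo $m$. By convexity,
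\[
|||T-A|||\leq C\bar\sigma_i,\qquad\text{where }A_n=\frac1m\sum_{k=0}^{n-1}T_m\circ\theta^k .
\]
Since $E(T_m|\F_0)=0$, we have $T_m=\sum_{j=1}^m\Delta_j$ with $\Delta_j=E(T_m|\F_j)-E(T_m|\F_{j-1})$. The variable $e^{(i)}=m^{-1}\sum_j\Delta_j\circ\theta^{1-j}$ is $\F_1$-measurable and $E(e^{(i)}|\F_0)=0$. The martingale $N_n^{(i)}=\sum_{k=0}^{n-1}e^{(i)}\circ\theta^k$ differs from $A_n$ by $F-F\circ\theta^n$ for some $F\in\mathbb L^2$. Hence $|||T-N^{(i)}|||\leq C\bar\sigma_i$.

It follows that $\|e^{(i)}-e^{(i')}\|\leq C(\bar\sigma_i+\bar\sigma_{i'})$. So $e^{(i)}$ converges in $\mathbb L^2$ to some $e$, and $|||T-N|||=0$. Finally $\|e\|^2=\lim\|T_n\|^2/n=\sigma^2$. Uniqueness holds because the martingales generated by $e$ and $e'$ are at distance $\sqrt n\|e-e'\|$ at time $n$. $\square$

\head{Proof of Theorem \ref{main}}

The convergence of $\|T_n\|^2/n$ was proved after (\ref{super}). Part (c) follows from Theorem \ref{mart}(b) and Fact 3. We prove (a) and (b) together.

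\medskip
\emph{Step 1: the quadratic variation.} Let $q_k=\sum_{l(D)=k-1}H_D^2$, and let $q_{k,i}$ be the same sum restricted to $|D|\leq2^i$. The map $\tau$ need not be ergodic. Let $\I$ be its invariant field and let $\eta^2=E(q_1|\I)$. We claim that $\eta^2=\sigma^2$ a.s.

The variable $E(q_{1,i}|\I)$ is the a.s.\ limit of $n^{-1}\sum_{k=-n}^{-2^i}q_{k,i}$, and it increases to $\eta^2$ with $i$. So $\chi=\mathrm{sign}(\eta^2-\sigma^2)$ is both invariant and $\sigma(U)\vee\F_0$-measurable. By (\ref{md}) and (\ref{L2}),
\[
E(\chi L_n^2)=E\Bigl(\chi\sum_{D\subset[0,n]}H_D^2\Bigr)=E\Bigl(\chi\sum_{k=1}^nq_k\Bigr)+o(n)=nE(\chi\eta^2)+o(n).
\]
On the other hand, $T_n$ does not depend on $U$ and $\theta$ is ergodic. Birkhoff's theorem gives $E(T_n^2|\I)=\|T_n\|^2$, so $E(\chi T_n^2)=n\sigma^2E(\chi)+o(n)$. By (\ref{L2}), $E|T_n^2-L_n^2|=o(n)$. Therefore $E|\eta^2-\sigma^2|=E(\chi(\eta^2-\sigma^2))=0$.

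\medskip
\emph{Step 2: a martingale for the bridge.} For $0\leq t\leq1$ define
\[
\widetilde W_n(t)=\frac1{\sqrt n}\sum_{D\subset[0,n],\ l(D)+1/|D|\leq nt}H_D .
\]
The intervals enter one at a time, each before its subintervals. So $\widetilde W_n$ is a martingale given $\G_n$. Its quadratic variation satisfies, for every $i$,
\[
\frac1n\sum_{1\leq k\leq nt-2^i}q_{k,i}\leq[\widetilde W_n]_t\leq\frac1n\sum_{1\leq k\leq nt+1}q_k .
\]
By Birkhoff's theorem and Step 1, $[\widetilde W_n]_t\to\sigma^2t$ a.s. The largest jump $\alpha_n$ of $\widetilde W_n$ is at most $\max_{1\leq k\leq n}(q_k/n)^{1/2}$.

Let $k=[nt]$. The intervals that are counted in $\widetilde W_n(t)$ and are not contained in $[0,k]$ all contain $[k,k+1]$. They form a branch in $D^-_{J(n)}$ or $D^+_{J(n)}$. Hence
\[
\beta_n:=\sup_t|W_n(t)-\widetilde W_n(t)|\leq\frac1{\sqrt n}\Bigl(2Y_{J(n)}+\max_{k\leq n}|T_k-L_k|\Bigr).
\]
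By Fact 1, Lemma \ref{key} and (\ref{TL}), $\alpha_n+\beta_n\to0$ a.s. The same results and the maximal ergodic theorem show that
\[
\Theta=\sup_n\bigl(\alpha_n+\beta_n+[\widetilde W_n]_1^{1/2}\bigr)
\]
satisfies $\|\Theta\|_w\leq C\sigma$. By Fubini's theorem we can fix a value of $U$ for which these convergences hold a.s.\ (for all rational $t$) and $\Theta\in\mathbb L^p$ for all $p<2$. From now on the grid is deterministic.

\medskip
\emph{Step 3: convergence in law.} We use the martingale invariance principle in the following form (Ethier and Kurtz, 1986, Theorem 7.1.4). Consider martingales starting from $0$. If their largest jumps tend to $0$ in $\mathbb L^1$, and their quadratic variations tend to $\sigma^2t$ in probability for each $t$, then they converge in law to $\sigma W$.

Let $\mathcal C_n=\G_n$ for part (a) and $\mathcal C_n=\F_0$ for part (b). For almost every $\omega$ and all $n$, the process $\widetilde W_n$ is a martingale under its regular conditional law given $\mathcal C_n$. By Fact 2, almost surely, for all rational $t$,
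\[
E(\alpha_n+\beta_n|\mathcal C_n)\to0,\qquad E\bigl(1\wedge|[\widetilde W_n]_t-\sigma^2t|\,\big|\,\mathcal C_n\bigr)\to0 .
\]
The second relation extends to all $t$ by monotonicity of the quadratic variation. Hence, for almost every $\omega$, the conditional laws of $\widetilde W_n$ converge to the law of $\sigma W$, and so do those of $W_n$.

\medskip
\emph{Step 4: moments.} For $1<p<2$, Burkholder's inequality gives
\[
E(|W_n(1)|^p|\G_n)\leq C_pE(\Theta^p|\G_n).
\]
The right side is a.s.\ bounded in $n$. This gives the uniform integrability needed for the moments in (a).

For (b) we use the superadditive ergodic theorem of Akcoglu and Sucheston (1978). It states, in particular, that if $P$ is a Markov operator with invariant probability $\pi$, and $s_n\geq0$ satisfy (\ref{super}) and $\sup_nn^{-1}\int s_nd\pi<\infty$, then $s_n/n$ converges $\pi$-a.e. By the convergence in law under $\PP_x$, the limit is at least $\sigma^2$ a.e. By Fatou's lemma its integral is at most $\sigma^2$. So it equals $\sigma^2$ a.e. $\square$

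\head{A bound on characteristic functions}

Let $[a,a+m]$, for $a$ in a set $\mathcal B$, be subintervals of $[0,n]$ with disjoint interiors. Conditioning first on all states at times interior to none of them, we get
\begin{equation}
|\varphi_n(t)|\leq E\Bigl(\prod\nolimits_{a\in\mathcal B}|\varphi_m(t)|\circ\theta^a\,\Big|\,\G_n\Bigr). \label{product}
\end{equation}

\begin{lemma}
\label{fourier}Let $0<\sigma^2\leq\infty$, and let $K>0$ satisfy $[-K,K]\cap\Lambda=\{0\}$. Put
\[
R_n(v)=\int_{v\leq|s|\leq K\sqrt n}|\varphi_n(s/\sqrt n)|\,ds .
\]
As $v\to\infty$, both $\limsup_nR_n(v)$ and $\sup_nE(R_n(v)|\F_0)$ tend to $0$ a.s.
\end{lemma}

\textbf{Proof.} Fix $t_0\in[-K,K]$. If $t_0\neq0$, there is an $m$ such that $|\varphi_m(t_0)|<1$ with positive probability. If $t_0=0$, there is an $m$ such that $\nu_m$ is nondegenerate with positive probability. In both cases, on the event in question, there is an integer $j$ such that $|\varphi_m(t)|\leq e^{-t^2/j}$ for $|t-t_0|<1/j$. So there are $\kappa>0$, a neighborhood $O$ of $t_0$ and an event $A\in\sigma(\xi_0,\xi_m)$ with $\PP(A)>0$ such that
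\[
|\varphi_m(t)|\leq e^{-\kappa t^2}\quad\text{on }A,\text{ for all }t\in O .
\]
On $A$ define
\[
Z=\sup_{k\geq1}\ k\Big/\sum\nolimits_{i=0}^{k-1}\mathbf 1_A\circ\theta^{im}.
\]
The maximal ergodic theorem for $\theta^m$, applied to $1-\lambda\mathbf 1_A$, gives $\lambda\PP(A\cap\{Z>\lambda\})\leq1$. Hence $E(\sqrt Z;A)<\infty$.

Let $\alpha$ be the largest integer $a\leq-m$ with $\mathbf 1_A\circ\theta^a=1$. It is $\F_0$-measurable, and it exists a.s.\ by ergodicity. On $\{\alpha=a\}$ consider the blocks $[a+im,a+(i+1)m]$, $i\geq0$, that end by time $n$. There are at least $n/m$ of them, and at most $|a|$ begin before time $0$. So at least $n/(mZ\circ\theta^a)-|a|$ of them lie in $[0,n]$ and satisfy $\mathbf 1_A\circ\theta^{a+im}=1$. Apply (\ref{product}) on each event $\{\alpha=a\}\in\G_n$. For $s/\sqrt n\in O\cap[-K,K]$ we obtain
\[
|\varphi_n(s/\sqrt n)|\leq E(\Psi_O(s)|\G_n),\qquad
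\Psi_O(s)=\exp\Bigl(\kappa K^2|\alpha|-\frac{\kappa s^2}{mZ\circ\theta^\alpha}\Bigr).
\]
On $\{\alpha=a\}$ the integral $\int\Psi_O(s)ds$ is a constant multiple of $\sqrt Z\circ\theta^a$, so it is integrable on that event.

Cover $[-K,K]$ by finitely many such neighborhoods, and let $\Psi$ be the sum of the corresponding $\Psi_O$. Put $\Xi_v=\int_{|s|\geq v}\Psi(s)ds$. Then
\[
R_n(v)\leq E(\Xi_v|\G_n),\qquad E(\Xi_0|\F_0)<\infty,\qquad\Xi_v\downarrow0\quad\text{a.s.}
\]
Restrict to an event $\{E(\Xi_0|\F_0)\leq c\}$. It belongs to every $\G_n$, and $\Xi_0$ is integrable on it. There $\limsup_nR_n(v)\leq E(\Xi_v|\bigcap_n\G_n)$ by reverse martingale convergence, and $E(R_n(v)|\F_0)\leq E(\Xi_v|\F_0)$. Both bounds decrease to $0$. Since $c$ is arbitrary, the lemma follows. $\square$

\head{Proof of Theorem \ref{local}}

Let $\mu_n$ be the conditional law of $T_n$ given $(\xi_0,\xi_n)$, and let $\psi_n(t)=e^{-ith_n}\varphi_n(t)$ be its characteristic function. For $K$ as in Lemma \ref{fourier} put
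\[
\varepsilon_n(K)=\int_{|s|\leq K\sqrt n}\bigl|\psi_n(s/\sqrt n)-e^{-\sigma^2s^2/2}\bigr|\,ds .
\]
Theorem \ref{main}(a), bounded convergence and Lemma \ref{fourier} give
\begin{equation}
\varepsilon_n(K)\to0\quad\text{and}\quad E(\varepsilon_n(K)|\F_0)\to0\quad\text{a.s.} \label{eps}
\end{equation}
The rest is the classical inversion argument (see Stone, 1965). Below, $o(1)$ denotes deterministic quantities that do not depend on $y$.

Suppose that $\Lambda=(2\pi/\ell)\mathbb Z$, and take $K=\pi/\ell$. For $y$ in the translate of $\ell\mathbb Z$ that carries $\mu_n$,
\[
\sqrt n\,\mu_n(\{y\})=\frac{\ell}{2\pi}\int_{|s|\leq K\sqrt n}e^{-isy/\sqrt n}\psi_n(s/\sqrt n)\,ds .
\]
This differs from $\ell g(y/\sqrt n)$ by at most $\ell\varepsilon_n(K)+o(1)$. Each interval $[y,y+b)$ contains exactly $b/\ell$ such points, and $g$ is Lipschitz. So $\rho_n\leq b\varepsilon_n(K)+o(1)$.

Suppose that $\Lambda=\{0\}$, so that every $K$ is allowed. Let $G$ be continuous and integrable, with $\widehat G(t)=\int e^{-itz}G(z)dz$ vanishing outside $[-K,K]$. Then
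\begin{equation}
\sqrt n\int G(z-y)\mu_n(dz)=\frac1{2\pi}\int\widehat G(s/\sqrt n)e^{-isy/\sqrt n}\psi_n(s/\sqrt n)\,ds . \label{inversion}
\end{equation}
This differs from $g(y/\sqrt n)\int G$ by at most $\varepsilon_n(K)\int|G|+o(1)$. By Selberg's construction (see Vaaler, 1985), there are such functions $G_-\leq\mathbf 1_{[0,b)}\leq G_+$ with $\int G_\pm=b\pm2\pi/K$. Hence
\[
\rho_n\leq2\pi g(0)/K+(b+2\pi/K)\varepsilon_n(K)+o(1),
\]
and $K$ is arbitrarily large.

In both cases (\ref{eps}) gives $\rho_n\to0$ and $E(\rho_n|\F_0)\to0$ a.s. The last assertion follows because, for $\pi$-almost every $x$, the law of $T_n$ under $\PP_x$ is $E_x(\mu_n)$. $\square$

\head{Proof of Theorem \ref{converse}}

Fix $R>0$. Since $\sigma^2=\infty$, there are $m$ and $B$ such that the bounded variable
\[
w=\frac12\iint(z-z')^2\mathbf 1_{\{|z-z'|\leq B\}}\,\nu_m(dz)\nu_m(dz')
\]
satisfies $E(w)\geq Rm$. For $0\leq r<m$ let $\bar w_r=\lim_kk^{-1}\sum_{i=0}^{k-1}w\circ\theta^{r+im}$. These limits exist a.s.\ and are $\F^n$-measurable for every $n$. By the ergodicity of $\theta$, their average over $r$ is $E(w)$. Therefore
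\begin{equation}
\max_r\bar w_r\geq Rm\quad\text{a.s.} \label{offset}
\end{equation}

Since $1-\cos u\geq u^2/3$ for $|u|\leq1$, we have $|\varphi_m(t)|\leq\exp(-t^2w/3)$ for $|t|\leq1/B$. Apply (\ref{product}) to the blocks $[r+im,r+(i+1)m]\subset[0,n]$. By Fact 2 and the $\G_n$-measurability of $\bar w_r$, for each $s$ and $r$,
\[
\limsup_n|\varphi_n(s/\sqrt n)|\leq\exp\bigl(-s^2\bar w_r/(3m)\bigr)\quad\text{a.s.}
\]
By (\ref{offset}), and since $R$ is arbitrary, $\varphi_n(s/\sqrt n)\to0$ a.s.\ for each $s\neq0$. Choose $K>0$ with $[-K,K]\cap\Lambda=\{0\}$. Fubini's theorem and Lemma \ref{fourier} give
\[
\int_{|s|\leq K\sqrt n}|\varphi_n(s/\sqrt n)|\,ds\to0\quad\text{a.s.}
\]
Formula (\ref{inversion}), written for $\nu_n$ and the majorant $G_+$, now proves (\ref{spread}).

An interval of length $2v\sqrt n$ is covered by at most $2v\sqrt n+1$ half-open unit intervals. So $\PP(|S_n-c_n(\xi_0,\xi_n)|\leq v\sqrt n\,|\,\xi_0,\xi_n)\to0$ a.s.\ for every $v$. This gives the divergence in probability.

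For the last assertion let $\Theta_r$ be the upper limit of $|S_n-c_n(\xi_0,\xi_n)|/\gamma_n$ along $n=r+km$. Condition on $\F_r$ and on all $\xi_{r+im}$, $i\geq0$. Then $S_r$ and the centerings along this subsequence are constants. The block sums $S_m\circ\theta^{r+im}$ are independent, with laws $\nu_m\circ\theta^{r+im}$. By the zero-one law, $\Theta_r$ is conditionally constant.

Subtract from the block sums a conditionally independent copy of them. This gives independent symmetric variables $Z_i$ with
\[
\limsup_k\Bigl|\sum\nolimits_{i<k}Z_i\Bigr|\Big/\gamma_{km}\leq2\Theta_r .
\]
Changing the sign of each $Z_i$ with $|Z_i|>B$ does not change the law of the sequence. Averaging the two sequences, we get the same bound for the variables $Z_i\mathbf 1_{\{|Z_i|\leq B\}}$. These are bounded and have variances $2w\circ\theta^{r+im}$. Kolmogorov's law of the iterated logarithm gives $(2\bar w_r/m)^{1/2}\leq2\Theta_r$. By (\ref{offset}), the upper limit along all $n$ is at least $(R/2)^{1/2}$ a.s. Since $R$ is arbitrary, it is infinite. $\square$

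\head{Proof of Corollary \ref{uncentered}}

For $\pi$-almost every $x$, the law of $S_n$ under $\PP_x$ is $E_x(\nu_n)$, and the convergence in Theorem \ref{main}(a) holds $\PP_x$-a.s. For such $x$ and all $t$,
\[
\bigl|E_xe^{itS_n/\sqrt n}-e^{-\sigma^2t^2/2}E_xe^{ith_n/\sqrt n}\bigr|\leq E_x\bigl|\psi_n(t/\sqrt n)-e^{-\sigma^2t^2/2}\bigr|\to0 .
\]
The same holds under $\PP$. Part (a) follows from L\'evy's continuity theorem.

In (b), part (a) shows that $\mu$ has the density $g_\mu(z)=\int g(z-u)\mu'(du)$. For every $y$,
\[
\Bigl|\sqrt n\,\PP_x(y\leq S_n-a_n<y+b)-b\,E_xg\Bigl(\frac{y-(h_n-a_n)}{\sqrt n}\Bigr)\Bigr|\leq E_x(\rho_n)\to0 .
\]
The translates of $g$ are uniformly bounded and uniformly Lipschitz. So $E_xg(z-(h_n-a_n)/\sqrt n)\to g_\mu(z)$ uniformly in $z$, which proves (b).

Finally, $E_x(S_n^2)=E_x(T_n^2)+E_x(h_n^2)$. By Theorem \ref{main}(b), the hypothesis of (c) forces $E_x(h_n^2)/n\to0$, and (a) applies. $\square$

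\head{Proof of Proposition \ref{rates}}

Choose $n_j\uparrow\infty$, $n_1\geq3$, so that $\delta_n\leq2^{-j}$ for $n\geq n_j$. By the law of the iterated logarithm we can choose $m_j\geq n_j$ so that
\[
\PP\bigl(|W(n)|\leq\gamma_n/2\text{ for all }n_j\leq n\leq m_j\bigr)\leq2^{-j}.
\]
Let $\epsilon_{j,i}$, $j\geq1$, $i\in\mathbb Z$, be independent standard normal variables. Put
\[
\xi_k=(\epsilon_{j,k-i}:\ j\geq1,\ 0\leq i<m_j),\qquad X_k=\sum\nolimits_j2^{-j/2}\epsilon_{j,k}.
\]
The state $\xi_{k+1}$ is obtained from $\xi_k$ by shifting and inserting new independent variables. So $(\xi_k)$ is a Markov chain. It is mixing, being a factor of an i.i.d.\ sequence. We have
\[
h_n=\sum\nolimits_j2^{-j/2}\sum\nolimits_{(n-m_j)^+<i\leq n}\epsilon_{j,i},\qquad\|h_n\|^2=\sum\nolimits_j2^{-j}\min(n,m_j)=o(n).
\]
Thus $\sigma=1$, $N_n=S_n$ and $T_n-N_n=-h_n$.

(a) Let $R_I=T_I-\sum_{l(I)<k\leq r(I)}d_k$. Then $H_{[0,2n]}=R_{[0,2n]}-R_{[0,n]}-R_{[n,2n]}$, and the last two terms have the same law. If $R_{[0,n]}/(\delta_n\sqrt n)$ were tight, then $H_{[0,2m_j]}/(2^{-j}\sqrt{m_j})$ would be tight in $j$. But $H_{[0,2m_j]}$ is centered normal, and the variables $(\epsilon_{j,i})_i$ contribute to it the term $2^{-j/2}\sum_{i=1}^{m_j}\epsilon_{j,i}$, which is independent of the rest. So the normalized variable has variance at least $2^j$, a contradiction.

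(b) For $n\leq m_j$, the process $h_n$ is the sum of $2^{-j/2}\sum_{i=1}^n\epsilon_{j,i}$ and an independent process. By Anderson's (1955) inequality, translating a centered normal vector does not increase the probability of a symmetric convex set. Hence
\[
\PP\bigl(|h_n|\leq2^{-j/2}\gamma_n/2\text{ for all }n_j\leq n\leq m_j\bigr)\leq2^{-j}.
\]
By the Borel--Cantelli lemma, almost surely, for every large $j$ there is an $n\geq n_j$ with $|h_n|>2^{j/2-1}\delta_n\gamma_n$. $\square$

\head{Proof of Proposition \ref{variance}}

For $i\geq4$ let $r(i)$ be the integer $r\geq1$ with $4^r\leq i<4^{r+1}$, and set
\[
b_i=4^{r(i)+1}-i,\qquad p_i=2^{-i}4^{-r(i)} .
\]
Note that $1\leq b_i\leq3i\leq2^i$. For $i\geq4$ and $z\in\mathbb Z$ let $u_{i,z}$ and $v_{i,z}$ be uniform on $\mathbb R/\mathbb Z$, and let $\epsilon_z$ be symmetric signs, all independent. The state $\xi_k$ consists of $\epsilon_k$ and, for every $i$, the two strings
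\[
(u_{i,k},\dots,u_{i,k+2^i}),\qquad(v_{i,k-b_i},\dots,v_{i,k}).
\]
As in the preceding proof, this is a mixing Markov chain. Define
\[
Z_{i,z}=p_i^{-1}\mathbf 1_{\{u_{i,z}+v_{i,z}\in[0,p_i)\}},\qquad
X_z=\epsilon_z\Bigl(\sum_{r\geq1}2^{-r}\prod_{i:\,r(i)=r}Z_{i,z}\Bigr)^{1/2}.
\]
The $X_z$ are i.i.d.\ and symmetric, with variance $1$. Given $(\xi_0,\xi_n)$, the variables $X_1,\dots,X_{n-1}$ are independent and symmetric, and $X_n$ is known. Hence $V_n\geq E(X_z^2|\xi_0,\xi_n)$ for $0<z<n$.

For $0<z<n$, the pair $(\xi_0,\xi_n)$ contains $u_{i,z}$ exactly when $z\leq2^i$. It contains $v_{i,z}$ exactly when $n-z\leq b_i$. Unless it contains both, $Z_{i,z}$ has conditional mean $1$.

Let $z>8$, and define $i=i(z)$ by $2^{i-1}<z\leq2^i$. Take $n=z+b_i\leq2^{i+1}$. Among the $j$ with $r(j)=r(i)$, the variable $u_{j,z}$ is known only for $j\geq i$, and $v_{j,z}$ is known only for $j\leq i$. Consequently $V_n\geq2^{-r(i)}Z_{i,z}$. On the event $\{Z_{i(z),z}\neq0\}$ this gives $V_n/n\geq2^{r(i)-1}$.

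These events are independent as $z$ varies, and their probabilities add up to
\[
\sum_{i\geq4}2^{i-1}p_i=\sum_{r\geq1}\frac32=\infty .
\]
So infinitely many of them occur a.s. Since $r(i(z))\to\infty$, the result follows. $\square$

\end{document}
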